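\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\op}{\operatorname}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{A short proof of the classification\\ of special reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic group is special if it has no nontrivial torsor over any extension of its base field. Huruguen characterized the special reductive groups over an arbitrary field, starting from Grothendieck's classification over an algebraically closed field. We give a short proof of Huruguen's theorem, valid in all characteristics. It uses neither Grothendieck's classification nor index reduction, and it reproves along the way Grothendieck's theorem and Colliot-Th\'el\`ene's description of special tori.
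\end{abstract}

\section{Introduction}

Fix a field $k$. A linear algebraic group $G$ over $k$ is \textbf{special} when the fppf cohomology set $H^1(K,G)$ is a single point for all extensions $K$ of $k$. The standard examples are $\op{SL}_n$, $\op{Sp}_{2n}$ and $\op{GL}_1(A)$, for $A$ a central simple algebra. The property is preserved by extension of scalars, products, direct factors and, by Shapiro's lemma, separable Weil restrictions. The notion is due to Serre \cite{Serre}, and Grothendieck \cite{Groth} determined the special groups over an algebraically closed field. For reductive groups over any field, Huruguen \cite{Hur} obtained the following result. The notation is recalled in Section~\ref{prelim}.

\begin{thm}[Huruguen]\label{main}
A reductive group $G$ over $k$ is special if and only if it satisfies the three conditions below.
\begin{enumerate}[(1)]
\item There is an isomorphism
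$$G'\simeq R_{K_1|k}(G_1)\times\cdots\times R_{K_r|k}(G_r),$$
in which each $K_i$ is a finite separable extension of $k$, and each $G_i$ is either $\op{SL}_1(A_i)$, with $A_i$ a central simple $K_i$-algebra, or $\op{Sp}_{2n_i}$.
\item The torus $C_G=G/G'$ is special.
\item For all field extensions $K$ of $k$,
$$\op{Im}(\alpha_{G',K})+\op{Ker}\bigl(H^1(K,Z_{G'})\to H^1(K,Z_G)\bigr)=H^1(K,Z_{G'}).$$
\end{enumerate}
\end{thm}

The substance of the theorem is the necessity of (1) and (2); the rest is a diagram chase. In \cite{Hur}, the proof of (1) starts from Grothendieck's theorem. It then removes the unitary groups by computing the action of $H^1$ of their center on hermitian forms, and the nonsplit symplectic groups with the help of a theorem on conjugacy classes of involutions of division algebras. Condition (2) is deduced from (1) by the Schofield--Van den Bergh index reduction formula and an induction for Weil restrictions.

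We need none of these tools. If $G$ is special, then an open subset of some representation of $G$ is equivariantly a product $G\times Y$. The units of this open set give (2) directly, and its Picard group shows that $G'$ is simply connected. The leading term of the projection to $G$ shows that \emph{every diagonalizable subgroup of $G$ centralizes a maximal split torus}. This one obstruction excludes all the unwanted simple factors, split or not. A reader who is willing to quote Grothendieck's theorem, as \cite{Hur} does, may skip Lemma~\ref{roots} and the first two steps of Proposition~\ref{derived}.

\medskip

Several ideas come from earlier work. The fixed point argument in Proposition~\ref{key} is an explicit form of the going-down theorem of Koll\'ar and Szab\'o \cite{KS}. Ofek, Reichstein and Scavia \cite[Proposition 3.1]{ORS} apply such an argument to $G/B$ to decide when a finite abelian subgroup is toral over an algebraically closed field, and they credit Gille with a version over any field. Leading monomials, and the contrast between isotropic and anisotropic hermitian forms, already appear in \cite{Hur}, whose concluding diagram chase is also essentially ours. Obtaining permutation lattices from units is a standard technique of Colliot-Th\'el\`ene and Sansuc; see \cite{CTS,Sansuc}. For tori split by a quadratic extension see \cite{Cher}, for the use of $-1$ in the Weyl group together with the $2$-torsion of a torus see \cite{CS}, and for the related existence problem for anisotropic forms see \cite{Tits}.

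Merkurjev \cite{Mer} later improved the statement of Theorem~\ref{main} by making condition (3) explicit. That refinement is not treated here. Our comparison of proofs refers to the arXiv version of \cite{Hur}; we have not had access to the full text of \cite{Mer}.

\medskip

Section~\ref{prelim} establishes the product decomposition and the obstruction. Section~\ref{structure} proves that (1) and (2) are necessary. Section~\ref{classification} completes the proof and records the cases of algebraically closed fields and of tori.

\section{Preliminary results}\label{prelim}

Reductive groups are smooth and connected. Subgroups, centers and centralizers are taken in the sense of group schemes. For a reductive group $G$ we write $Z_G$ for the \textbf{center}, $G'$ for the \textbf{derived subgroup}, $C_G=G/G'=Z_G/Z_{G'}$ for the \textbf{coradical} and $G_{\ad}=G/Z_G=G'/Z_{G'}$ for the \textbf{adjoint quotient}. The connecting map of the sequence $1\to Z_G\to G\to G_{\ad}\to1$ is denoted by
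$$\alpha_{G,K}:G_{\ad}(K)\longrightarrow H^1(K,Z_G).$$
A \textbf{diagonalizable} group is a group of multiplicative type that is split over the base field. It need not be smooth. Its representations are direct sums of characters.

Let $k_s$ be a separable closure of $k$ and $\Gamma=\op{Gal}(k_s|k)$. For a smooth geometrically integral $k$-variety $X$, consider the $\Gamma$-module $E(X)=\mathcal O(X_{k_s})^*/k_s^*$. Rosenlicht's lemma \cite[Lemme 6.5]{Sansuc} states that $E(X\times Y)=E(X)\oplus E(Y)$, and that for a smooth connected linear group $G$ the module $E(G)$ is the character lattice $X^*(G)$ of $G_{k_s}$.

\begin{prop}\label{product}
Let $G$ be a special reductive group. There exist a representation $V$ of $G$, a nonempty $G$-stable open subset $U\subset V$, and an equivariant isomorphism $U\simeq G\times Y$. Here $Y$ is smooth and geometrically integral, and $G$ acts by left translation on the first factor.
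\end{prop}

\begin{proof}
Embed $G$ in $\op{GL}_n$ and let it act on $V=M_n$ by left multiplication. The $G$-torsor $\op{GL}_n\to G\backslash\op{GL}_n$ is trivial over the generic point, hence over a nonempty open subset $Y$. Take for $U$ the preimage of $Y$.
\end{proof}

\begin{prop}\label{key}
Let $H$ be a normal reductive subgroup of a special reductive group $G$. Every diagonalizable subgroup $S$ of $H$ centralizes a maximal split torus of $H$.
\end{prop}

\begin{proof}
Let $T_0$ be a maximal split torus of $H$ and $M$ its centralizer in $G$. The $G(k)$-conjugates of $T_0$ are maximal split tori of $H$, so it suffices to conjugate $S$ into $M$ by an element of $G(k)$. By \cite[20.4, 20.5]{Borel}, $M$ is a Levi subgroup of a parabolic $k$-subgroup $P$, and $G(k)\to(G/P)(k)$ is onto.

We first find a $k$-point of $G/P$ fixed by $S$. Embed $G/P$ in $\mathbb P(W)$, for a representation $W$, as the orbit of a line $kw$. Let $f:U\to G$ be the projection given by Proposition~\ref{product}, and write
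$$f(v)\,w=p(v)/d(v),\qquad 0\neq p\in k[V]\otimes W,\quad 0\neq d\in k[V].$$
Choose coordinates on $V$ that are eigenvectors of $S$. Each monomial $m$ then satisfies $m(sv)=\chi_m(s)m(v)$ for a character $\chi_m$ of $S$. Order the monomials lexicographically. Let $a$ and $b$ be the leading monomials of $d$ and $p$, and let $e\in W\setminus\{0\}$ be the coefficient of $b$ in $p$.

If a homogeneous polynomial $\varphi$ vanishes on $G/P$, then $\varphi(p)=0$, and the coefficient of $b^{\deg\varphi}$ in $\varphi(p)$ is $\varphi(e)$. As $G/P$ is closed in $\mathbb P(W)$, it follows that $[e]\in(G/P)(k)$. Next, the equivariance of $f$ gives the identity
$$d(v)\,p(gv)=d(gv)\,g\,p(v)$$
on a dense open subset of $G\times V$, hence on all of it. Restrict it to $S\times V$ and compare the coefficients of $ab$. The result is $\chi_b(s)\,e=\chi_a(s)\,se$, so $S$ fixes $[e]$. After conjugating by an element of $G(k)$, we may therefore assume that $S\subset P$.

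The passage from $P$ to $M$ is standard. The unipotent radical $N$ of $P$ has a finite filtration $N=N_1\supset N_2\supset\cdots$ by normal subgroups of $P$, whose successive quotients are vector groups with a linear action of $M$ \cite[XXVI, 2.1]{SGA3}. Write $s=c(s)\pi(s)$ according to $P=N\rtimes M$. If $c:S\to N$ has values in $N_i$, it induces a $1$-cocycle of $S$ in the representation $N_i/N_{i+1}$. This cocycle is a coboundary because $S$ is diagonalizable. So, after conjugating $S$ by an element of $N_i(k)$, the map $c$ has values in $N_{i+1}$. After finitely many steps, $S\subset M$.
\end{proof}

\section{The derived subgroup and the coradical}\label{structure}

We now prove the necessity of conditions (1) and (2), in Propositions~\ref{derived} and~\ref{coradical}. The two proofs are independent of each other.

\subsection{Two lemmas on hermitian forms and roots}

Let $F$ be a field, and let $D$ be either a separable quadratic field extension of $F$ or a quaternion division algebra over $F$, with conjugation $x\mapsto\bar x$. Take $n\geqslant3$ in the first case and $n\geqslant2$ in the second. The hermitian form with matrix $\delta=\op{diag}(1,-1,1,-1,\ldots)$ defines the involution $x^*=\delta\,\bar x^{\,t}\,\delta$ on $M_n(D)$. Let $H(D,n)$ be the $F$-group given by the equation $x^*x=1$, together with $\det x=1$ in the first case.

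In the first case the form has maximal Witt index, so $H(D,n)$ is the quasisplit simply connected group of outer type $A_{n-1}$ attached to $D$. In the second case the involution is symplectic, in any characteristic \cite[2.23]{KMRT}, and $H(D,n)=\op{Sp}(M_n(D),*)$.

\begin{lem}\label{hermitian}
The group $H(D,n)$ is not a normal subgroup of any special reductive group over $F$.
\end{lem}

\begin{proof}
Let $S$ be the intersection of $H(D,n)$ with the group $\mu_2^n$ of diagonal matrices in $\op{GL}_{n,F}$. It is the kernel of the product map $\mu_2^n\to\mu_2$ in the first case, and all of $\mu_2^n$ in the second. Given our bounds on $n$, the $n$ diagonal entries are distinct characters of $S$. The centralizer of $S$ in $H(D,n)$ thus consists of diagonal matrices with entries in the group $\{x\in D:\bar xx=1\}$. That group is anisotropic, since $D$ is a division algebra. So $S$ centralizes no nontrivial split torus of $H(D,n)$.

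However, $H(D,n)$ is isotropic: if $L\subset D$ is a separable quadratic extension of $F$, it contains $\op{SU}(L^2,\langle1,-1\rangle)\simeq\op{SL}_2$. We conclude by Proposition~\ref{key}.
\end{proof}

\begin{lem}\label{roots}
Let $\Phi$ be a reduced irreducible root system, not of type $A$ or $C$, and let $w_0$ be the longest element of its Weyl group. No root has the form $\lambda-w_0\lambda$ with $\lambda$ in the weight lattice.
\end{lem}

\begin{proof}
Put $\Psi=\{\beta\in\Phi:w_0\beta=-\beta\}$. We have $w_0=-1$ and $\Psi=\Phi$, except in types $D_n$ ($n\geqslant5$ odd) and $E_6$. There $-w_0$ is the symmetry of the diagram, and $\Psi$ has type $D_{n-1}$ and $D_4$ respectively. So $\Psi$ is always irreducible and not of type $A$ or $C$.

A root $\gamma=\lambda-w_0\lambda$ would lie in $\Psi$, and $\langle\gamma,\beta^\vee\rangle=2\langle\lambda,\beta^\vee\rangle$ would be even for all $\beta\in\Psi$. Choose a basis of $\Psi$ containing $\gamma$. Every neighbor of $\gamma$ in the Dynkin diagram would be shorter than $\gamma$ and joined to it by a double edge. This happens only in type $C$.
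\end{proof}

\subsection{The derived subgroup}

We use the description of simply connected groups in \cite[\S26]{KMRT}. Each is a product of separable Weil restrictions of absolutely simple ones. Among the latter, those of inner type $A$ are the groups $\op{SL}_1(A)$, and those of type $C_n$ are the groups $\op{Sp}(A,\sigma)$, with $A$ of degree $2n$ and $\sigma$ a symplectic involution.

\begin{prop}\label{derived}
A special reductive group $G$ satisfies condition (1) of Theorem~\ref{main}.
\end{prop}

\begin{proof}
\emph{Step 1: $G'$ is simply connected.} For this step we may assume that $k$ is algebraically closed. A maximal torus of $G$ maps onto $C_G$, and the kernel is a maximal torus of $G'$. Hence $G\to C_G$ has a section, and $G\simeq G'\times C_G$ as a variety. By Proposition~\ref{product}, $G'$ is then a retract of an open subset of an affine space, so $\op{Pic}(G')=0$.

Let $\chi$ be a character of the kernel of the simply connected cover of $G'$. The associated line bundle on $G'$ is trivial, which means that the cover carries an invertible function of weight $\chi$. Such a function is constant by Rosenlicht's lemma, so $\chi$ is trivial. The kernel, being diagonalizable, is therefore trivial.

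\medskip

Over the original field we can now write $G'=\prod_iR_{K_i|k}(G_i)$, with each $G_i$ absolutely simple and simply connected. Fix $i$ and put $H=G_i$. After extending scalars from $k$ to $K_i$, we may assume that $H$ is a direct factor of $G'$. For every extension $F$ of $k$, the group $H_F$ is then normal in the special group $G_F$.

\medskip

\emph{Step 2: $H$ has type $A$ or $C$.} Suppose not. Let $F=\bar k(t)$, so that $H_F$ is split. Let $L$ be a separable quadratic extension of $F$, with nontrivial automorphism $\tau$, and let $X$ be the variety of Borel subgroups of $H_L$. The variety $R_{L|F}(X)$ is rational over the infinite field $F$, so its $F$-points are dense. Over $L$ it becomes $X\times X$, and these points become the pairs $(B,\tau B)$ with $B\in X(L)$. Opposite pairs form a nonempty open subset, so some $B$ is opposite to $\tau B$.

The intersection $B\cap\tau B$ descends to a maximal torus $T$ of $H_F$, which splits over $L$. Since $H_F$ is split, $\tau$ acts on $X^*(T)$ by an element of the Weyl group. This element exchanges positive and negative roots, so it is $w_0$. In particular, $T$ is not split.

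Let $S\subset T$ be the subgroup with character group $X^*(T)/(1-w_0)X^*(T)$. The Galois action on this quotient is trivial, so $S$ is diagonalizable. By Lemma~\ref{roots}, no root is trivial on $S$. The centralizer of $S$ in $H_F$ thus has the same Lie algebra as $T$, and its identity component is $T$. Proposition~\ref{key} now forces $T$ to be split, a contradiction.

\medskip

\emph{Step 3: $H$ is not of outer type $A$.} Otherwise, let $F$ be the function field of the variety of Borel subgroups of $H$. Then $H_F$ is quasisplit, and it is still of outer type because $k$ is algebraically closed in $F$. So $H_F\simeq H(D,n)$, with $D$ a separable quadratic field extension of $F$ and $n\geqslant3$. This contradicts Lemma~\ref{hermitian}.

\medskip

\emph{Step 4: if $H$ has type $C_n$ with $n\geqslant2$, then $H\simeq\op{Sp}_{2n}$.} Write $H=\op{Sp}(A,\sigma)$ and suppose that $A$ is not split, so that its Brauer class has order $2$. Take a finite Galois splitting field of $A$. The fixed field of a Sylow $2$-subgroup has odd degree over $k$, so it does not split $A$, and the splitting field is reached from it by a tower of quadratic extensions. Let $F$ be the last field in this tower that does not split $A$. Then $A_F$ has index $2$, that is, $A_F\simeq M_n(D)$ for a quaternion division algebra $D$.

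The set $H^1(F,H_{\ad})$ classifies the central simple algebras of degree $2n$ with symplectic involution $(A_1,\sigma_1)$, and the connecting map to $H^2(F,\mu_2)\subset\op{Br}(F)$ sends such a pair to $[A_1]-[A_F]$; see \cite[\S29]{KMRT}. The class of $(M_n(D),*)$ therefore comes from $H^1(F,H)$. But $H\to H_{\ad}$ factors through the special group $G$, because $H_{\ad}$ is a direct factor of $G_{\ad}$. So this class is trivial and $H_F\simeq H(D,n)$, which again contradicts Lemma~\ref{hermitian}.

\medskip

Thus $H$ is of inner type $A$ or split of type $C$, as required.
\end{proof}

\subsection{The coradical}

A $\Gamma$-lattice is \textbf{invertible} if it is a direct summand of a lattice with a $\Gamma$-stable basis. A torus with invertible character lattice is a direct factor of a product of tori $R_{K|k}(\mathbb G_m)$, with $K$ finite and separable over $k$, so it is special.

\begin{prop}\label{coradical}
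If $G$ is a special reductive group, then $X^*(C_G)$ is invertible. In particular, $C_G$ is special.
\end{prop}

\begin{proof}
Take $U\subset V$ as in Proposition~\ref{product}. Since $k_s[V]$ is factorial, $E(U)$ has a basis indexed by the irreducible hypersurfaces of $V_{k_s}$ that do not meet $U_{k_s}$, and $\Gamma$ permutes this basis. By Rosenlicht's lemma,
$$E(U)\simeq E(G)\oplus E(Y)=X^*(C_G)\oplus E(Y).$$
Hence $X^*(C_G)$ is invertible.
\end{proof}

\section{Classification results}\label{classification}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{derived} and~\ref{coradical}, a special group satisfies (1) and (2). We therefore assume (1) and (2), fix an extension $K$ of $k$, and show that $H^1(K,G)$ is trivial exactly when the equality in (3) holds for $K$. Consider the exact sequence of pointed sets
$$G_{\ad}(K)\xrightarrow{\ \alpha_{G,K}\ }H^1(K,Z_G)\longrightarrow H^1(K,G)\longrightarrow H^1(K,G_{\ad}).$$
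Its last map is trivial. Indeed, by (2), every class in $H^1(K,G)$ comes from $H^1(K,G')$. By (1), the morphism $G'\to G_{\ad}$ factors through a special group, namely the one obtained by replacing each $\op{SL}_1(A_i)$ with $\op{GL}_1(A_i)$. It follows that $H^1(K,G)$ is trivial if and only if $\alpha_{G,K}$ is onto.

Now $\alpha_{G,K}=j\circ\alpha_{G',K}$, where $j:H^1(K,Z_{G'})\to H^1(K,Z_G)$ is the natural homomorphism. As $Z_G/Z_{G'}=C_G$ is special, $j$ is onto. So $\alpha_{G,K}$ is onto if and only if $\op{Im}(\alpha_{G',K})+\op{Ker}(j)=H^1(K,Z_{G'})$.
\end{proof}

\subsection{Algebraically closed fields and special tori}

The two earlier classifications recalled in \cite{Hur} were not used above, and both now follow.

\begin{cor}[Grothendieck]
Over an algebraically closed field, a reductive group $G$ is special exactly when $G'$ is a product of groups $\op{SL}_n$ and $\op{Sp}_{2n}$.
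\end{cor}

\begin{proof}
Necessity is Proposition~\ref{derived}. Conversely, $G$ is then an extension of the split torus $C_G$ by the special group $G'$.
\end{proof}

\begin{cor}[Colliot-Th\'el\`ene]
Over any field, a torus is special exactly when its character lattice is invertible.
\end{cor}

\begin{proof}
A torus is its own coradical, so this is Proposition~\ref{coradical} together with the remark preceding it.
\end{proof}

\end{document}
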